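\documentclass{article}
\title{The critical window and the smallest contagious sets in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Gnp}{\G_{n,p}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ai}{Ai}

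\begin{document}
\maketitle

\begin{abstract}
Let $m$ be the least size of a set that infects the whole of $\Gnp$ under
$r$-neighbour bootstrap percolation. Angel and Kolesnik found the threshold
for the event $m=r$ to first order. For every fixed $a\ge r$, we locate the
critical window for the event $m\le a$ and prove a Gumbel limit law inside it.
The second term of the threshold involves the first zero of the Airy function.

We also determine $m$ asymptotically whenever $np\to\infty$. This sharpens
bounds of Feige, Krivelevich and Reichman and answers a question of Angel and
Kolesnik. When $m$ is large, a polynomial time algorithm attains the optimal
constant.

Along the way, we find the survival probability of an associated time-varying
branching process up to a factor $1+o(1)$.
\end{abstract}

\section{Introduction}

\subsection{Bootstrap percolation}

Let $G$ be a finite graph, and let $r\ge2$ be an integer, fixed throughout. In
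\emph{$r$-bootstrap percolation} a set $I$ of vertices, the \emph{seeds}, is
infected at the outset, and any other vertex is infected as soon as $r$ of its
neighbours are. We write $\la I,G\ra$ for the set of vertices that are ever
infected. The set $I$ is \emph{contagious} if $\la I,G\ra=V(G)$, and $m(G,r)$
denotes the least size of a contagious set. If $G$ has at least $r$ vertices
then $m(G,r)\ge r$, and $G$ is called \emph{susceptible} when equality holds.

The model goes back to Chalupa, Leath and Reich~\cite{CLR79}. On the
Erd\H{o}s--R\'enyi graph $\Gnp$, with seeds chosen independently of the graph,
it was analysed by Janson, {\L}uczak, Turova and Vallier~\cite{JLTV12}. Put
\[
  \vt=\left(\frac{(r-1)!}{np^r}\right)^{1/(r-1)},
  \qquad \kappa=\frac{(r-1)^2}{r}.
\]
For $1\ll\vt\ll n$, about $(1-1/r)\vt$ such seeds are needed to infect most of
the graph.

Seeds chosen with knowledge of the graph do much better. Feige, Krivelevich
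and Reichman~\cite{FKR17} showed that the threshold $p_c(n,r)$, at which
$\Gnp$ is susceptible with probability $1/2$, has order
$(n\log^{r-1}n)^{-1/r}$. Angel and Kolesnik~\cite{AK18} proved that
\[
  p_c(n,r)=(1+o(1))\left(\frac{\alpha_{r,r}}{n\log^{r-1}n}\right)^{1/r},
  \qquad\text{where}\quad
  \alpha_{r,a}=(r-1)!\left(\frac{\kappa}{a}\right)^{r-1}.
\]
Our first result describes this transition completely, and does the same for
contagious sets of every fixed size. Let $-z_1>-z_2>\cdots$ be the zeros of
the Airy function $\Ai$, so that $z_1=2.338\ldots$, and put
\[
  \gamma_{r,a}=(r-1)a-\frac{(r-1)^2}{2}+\frac r6 .
\]

\begin{thm}\label{T_window}
Fix $a\ge r\ge2$. There is a constant $c_{r,a}>0$ with the following property.
Fix $x\in\mathbb R$, and let $p=(\alpha/(n\log^{r-1}n))^{1/r}$, where
\[
  \alpha=\alpha_{r,a}\left(1+\frac{r-1}{a}\cdot
  \frac{3z_1\left(\frac{ar}{2}\log n\right)^{1/3}-\gamma_{r,a}\log\log n+x}
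  {\log n}\right).
\]
Then, as $n\to\infty$,
\[
  \P\big(m(\Gnp,r)\le a\big)\to1-\exp(-c_{r,a}e^{x}).
\]
Moreover, the number of contagious sets of size $a$ converges in distribution
to a compound Poisson random variable.
\end{thm}

The first order term for $a=r$ is the main theorem of~\cite{AK18}. The window
has relative width $1/\log n$, and it lies well above the first order value,
at relative distance of order $\log^{-2/3}n$. For instance, there is a
constant $C$ such that
\[
  p_c(n,2)^2=\frac1{4n\log n}\left(1+
  \frac{3z_1(2\log n)^{1/3}-\frac{11}{6}\log\log n+C+o(1)}{2\log n}\right).
\]

\subsection{The smallest contagious sets}

Below these thresholds $m(\Gnp,r)$ grows. With $d=np$, it is shown
in~\cite{FKR17} that, with high probability, it has order
$n/(d^{r/(r-1)}\log d)$, provided that
$1\ll d\ll(n\log\log n/\log^2n)^{(r-1)/r}$. Angel and Kolesnik~\cite{AK21}
improved the lower bound to $(1-o(1))m_*$, where
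\[
  m_*=\frac{\kappa\vt}{\log(n/\vt)},
\]
and asked whether this is sharp. (For random regular graphs, the same
optimization problem was studied non-rigorously by Guggiola and
Semerjian~\cite{GS15}.) We show that the bound is sharp in the whole range.

\begin{thm}\label{T_size}
Fix $r\ge2$ and $\delta>0$, and suppose that $np\to\infty$. With high
probability,
\[
  \max\{r,(1-\delta)m_*\}\le m(\Gnp,r)\le\max\{r,\lceil(1+\delta)m_*\rceil\}.
\]
In particular, if $1\ll d\ll(n/\log n)^{(r-1)/r}$, then with high probability
\[
  m(\Gnp,r)=(1+o(1))\,\frac{(r-1)^3\,((r-1)!)^{1/(r-1)}}{r^2}\cdot
  \frac{n}{d^{r/(r-1)}\log d}.
\]
In this range a polynomial time algorithm finds, with high probability, a
contagious set of size at most $(1+\delta)m_*$.
\end{thm}

For $r=2$ the formula reads $m(\Gnp,2)\sim n/(4d^2\log d)$.

\subsection{A non-homogeneous branching process}

The early spread of the infection is modelled by the following process, which
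for $a=r$ is the one studied in~\cite{AK18}. Given $\eps>0$, let $Z_t$,
$t\ge1$, be independent Poisson variables with means $\eps\binom{t-1}{r-1}$,
and put
\[
  X_t=a+\sum_{j\le t}(Z_j-1),\qquad
  \Psi_a(\eps)=\P(X_t>0\text{ for all }t).
\]
Here $Z_t$ is the number of children of the $t$th individual, and $\eps$ plays
the role of $np^r$. The process turns super-critical near time
$\vt=((r-1)!/\eps)^{1/(r-1)}$, and it is proved in~\cite{AK18} that
$\log\Psi_r(\eps)\sim-\kappa\vt$. We need the asymptotics of $\Psi_a$ itself.
Put $\omega=3z_1((r-1)^2/2)^{1/3}$.

\begin{thm}\label{T_BP}
Fix $a\ge r\ge2$. There is a constant $C_{r,a}>0$ such that, as $\eps\to0$,
\[
  \Psi_a(\eps)\sim C_{r,a}\,\vt^{\gamma_{r,a}}
  \exp\big(-\kappa\vt-\omega\vt^{1/3}\big).
\]
\end{thm}

The constants $C_{r,a}$ and $c_{r,a}$ arise as limits, and we have no closed
form for them. We do not determine lower order terms in Theorem~\ref{T_size}
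when $m_*\to\infty$. Nor do we treat the critical window for
$K_4$-percolation, about which Kolesnik~\cite{K22} asks.

\subsection{Outline of the proof}

Section~\ref{S_LB} recalls the exploration process of~\cite{ST85,JLTV12} and
gives a short derivation of the lower bound of~\cite{AK21}.

In Section~\ref{S_UB} we construct a contagious set when $m_*\to\infty$. As
in~\cite{FKR17}, we add seeds in rounds, and look for large components among
the vertices that already have $r-1$ infected neighbours. In~\cite{FKR17} a
seed is placed inside such a component. We place it outside, adjacent to $r$
of the components at once. This gains a factor of $r$, which is exactly what
is needed to meet the lower bound.

Theorem~\ref{T_BP} is proved in Section~\ref{S_BP}. A change of measure leads
to a centred random walk that is killed at $0$ and penalized by the area under
it. Airy asymptotics for such problems are well known: see Mallein~\cite{M15},
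the spectral analysis of a slowly varying Airy operator by Maillard and
Zeitouni~\cite{MZ16}, and the approximate solutions of Elvey Price, Fang and
Wallner~\cite{EFW21}. The preprint~\cite{TC26} uses the spectral gap of the
Airy operator in an enumeration problem. We draw on the ideas
of~\cite{EFW21,MZ16}, combining an explicit approximate solution with an
$\ell^2$ energy estimate.

In Section~\ref{S_window} we prove Theorem~\ref{T_window} by size-biasing, as
in the Stein--Chen method~\cite{BHJ92}. We condition on one set being
contagious, and show that this creates only a tight number of other contagious
sets. The key is that the graph grown from the given set is rigid: a subgraph
of it with nearly $r$ edges per vertex is either small or contains all the
seeds.

Logarithms are natural. The letters $c,C$ denote positive constants, which may
change from line to line and may depend on parameters that have been fixed.

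\section{Lower bound for $m(\Gnp,r)$}\label{S_LB}

Put $\ell=\log(n/\vt)$. We often use the identities
\begin{equation}\label{E_ident}
  (\vt p)^r=(r-1)!\,\frac{\vt}{n}=(r-1)!\,e^{-\ell},\qquad
  \Big(\frac n\vt\Big)^{r-1}=\frac{(np)^r}{(r-1)!}.
\end{equation}
In particular $\ell\to\infty$ when $np\to\infty$. The goal of this section is
the following result from~\cite{AK21}. We include a proof, as the estimates
are needed again later.

\begin{prop}\label{P_LB}
Suppose that $np\to\infty$ and $m_*\to\infty$. For every $\delta>0$, with high
probability $m(\Gnp,r)>(1-\delta)m_*$.
\end{prop}

\subsection{The exploration process}\label{S_explore}

We list $\la I,G\ra$ as $v_1,v_2,\ldots$, beginning with the elements of $I$
in increasing order. In step $t$, provided that $v_t$ exists, we examine the
pairs $v_tw$ with $w$ not yet listed. We then append, in increasing order,
those $w$ that now have $r$ neighbours among $v_1,\ldots,v_t$. These $r$
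neighbours are the \emph{parents} of $w$.

No pair is examined twice. So in $\Gnp$ we may read the status of $v_tw$ from
an array $(\xi_{t,w})$ of independent Bernoulli$(p)$ variables, defined for
all $t\ge1$ and all vertices $w$. Let $Y_w$ be the position of the $r$th one
in the sequence $\xi_{1,w},\xi_{2,w},\ldots$. The $Y_w$ are independent, and
\begin{equation}\label{E_q}
  q_t:=\P(Y_w=t)=\binom{t-1}{r-1}p^r(1-p)^{t-r},\qquad
  nq_t\le(t/\vt)^{r-1}.
\end{equation}
For $U\subset[n]$, put $R_U(t)=\#\{w\in U:Y_w\le t\}$, and define the event
\[
  \cS_U(m,k)=\{m+R_U(t)>t\text{ for all }0\le t<k\}.
\]
Then $|\la I,\Gnp\ra|\ge k$ if and only if $\cS_{[n]\setminus I}(|I|,k)$
occurs.

\subsection{Tail estimates}

Let $\Gamma(\lambda)=\lambda-1-\log\lambda$. Note that
\begin{equation}\label{E_kappa}
  \int_0^1\Gamma(x^{r-1})\,dx=\frac1r-1+(r-1)=\kappa .
\end{equation}

\begin{lem}\label{L_tail}
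Suppose that $\vt\to\infty$, and let $U\subset[n]$.
\begin{enumerate}[nolistsep,label=(\roman*)]
\item If $1\le m=o(\vt)$ and $k\ge\vt$, then
  $\P(\cS_U(m,k))\le e^{-(\kappa+o(1))\vt}$.
\item If $m$ is fixed and $k\le2\vt$, then $\P(\cS_U(m,k))\le Ce^{-k/8}$.
\item For every $\eta>0$ there is $C_\eta\ge2$ such that, if $|U|\ge\eta n$
  and $C_\eta\vt\le t\le\eta n/20$, then $\P(R_U(t)\le t)\le e^{-t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $R=R_U$. For (i), let $T=\lceil\vt\rceil-1$. For $t\le T$ put
$\lambda_t=(\max\{t,m\}/\vt)^{r-1}$ and $b_t=-\log\lambda_t$, and put
$b_{T+1}=0$. The sequence $b_t$ is non-increasing, so on $\cS_U(m,k)$
\[
  \Sigma:=\sum_{t\le T}b_t\big(R(t)-R(t-1)\big)
  =\sum_{t\le T}(b_t-b_{t+1})R(t)\ge\sum_{t\le T}b_t-mb_1 .
\]
By \eqref{E_q} and the independence of the $Y_w$,
\[
  \E e^\Sigma\le\Big(1+\sum_{t\le T}q_t(e^{b_t}-1)\Big)^n
  \le\exp\sum_{t\le T}(1-\lambda_t).
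\]
By Markov's inequality, the probability in question is at most
$\exp(mb_1-\sum_{t\le T}\Gamma(\lambda_t))$. Now $mb_1=o(\vt)$, and the sum is
$(\kappa+o(1))\vt$ by \eqref{E_kappa}.

For (ii), take $t=\lfloor k/4\rfloor\le\vt/2$. Then
$\E R(t)\le n\binom trp^r\le t/4$, and so
$\P(R(t)>t-m)\le e^{m-t+(e-1)t/4}\le e^{m-t/2}$.

For (iii), choose $M$ so that $\P(\Bin(t,p)\ge r)\ge1/2$ whenever $tp\ge M$.
For such $t$ we have $\E R(t)\ge\eta n/2\ge10t$. If $tp<M$, then
$\E R(t)\ge c\eta n(tp)^r\ge c\eta t(t/\vt)^{r-1}$, which is also at least
$10t$ if $C_\eta$ is large. Chernoff's bound completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_LB}]
Let $m=\lfloor(1-\delta)m_*\rfloor$, so that $m=o(\vt)$ and
$\log(en/m)=\ell+O(\log\ell)$. By Lemma~\ref{L_tail}(i), the expected number
of contagious sets of size $m$ is at most
$(en/m)^me^{-(\kappa+o(1))\vt}=e^{-(\delta+o(1))\kappa\vt}\to0$.
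\end{proof}

\section{Upper bound for $m(\Gnp,r)$}\label{S_UB}

This section is devoted to the matching upper bound.

\begin{prop}\label{P_UB}
Suppose that $np\to\infty$ and $m_*\to\infty$. For every $\delta'>0$, there is
a polynomial time algorithm which with high probability finds a contagious set
for $\Gnp$ of size at most $(1+\delta')m_*$.
\end{prop}

Fix a small $\eta>0$, let $C_\eta$ be as in Lemma~\ref{L_tail}(iii), and then
fix a much smaller $\delta>0$. Split $[n]$ into sets $W_0,W_1,W_2$ of size
$\lceil\eta n\rceil$ and a remainder $W$. We start the infection in $W_0$,
grow it in $W$ using seeds from $W_1$, and finish with the help of $W_2$. Put
\[
  \rho=\vt/\ell\to\infty,\qquad \rho_*=\min\{\rho,\ell\},\qquad
  t_0=\lceil\vt\rho_*^{-3/2}\rceil .
\]
Note that $\sqrt\ell\le t_0=o(\vt)$.

\subsection{Starting the infection}

\begin{lem}\label{L_start}
By examining only pairs inside $W_0$, we can with high probability find
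$o(\rho)$ seeds that infect a set $A_0\subset W_0$ of size $t_0$.
\end{lem}

\begin{proof}
If $\rho\ge\ell$ then $t_0=o(\rho)$, and we take any $t_0$ vertices as seeds.

Otherwise $\vt<\ell^2$, so that $\ell\sim\log n$, and $t_0\sim\ell/\sqrt\rho$.
We make repeated trials, as in~\cite{FKR17}. In a trial we take $r$ unused
vertices of $W_0$ and run the exploration from them, among the unused
vertices, until it stops or $t_0$ vertices are listed. The first $t_0$ listed
vertices (or all of them, if there are fewer) are then declared used. Every
examined pair meets a used vertex, so each trial takes place in a fresh random
graph. We can make $\lfloor\eta n/(3t_0)\rfloor=n^{1-o(1)}$ trials with at
least $\eta n/2$ vertices unused.

A trial lists $t_0$ vertices if exactly one $w$ has $Y_w=t$ for each
$r\le t<t_0$. By \eqref{E_q}, this has probability at least
\[
  e^{-t_0}\prod_{t=r}^{t_0-1}(ct/\vt)^{r-1}
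  \ge e^{-O(t_0\log\rho)}=n^{-o(1)} .
\]
So with high probability some trial succeeds, and it uses $r=o(\rho)$ seeds.
\end{proof}

\subsection{Growing the infection}

Let $t_{i+1}=\lceil(1+\delta)t_i\rceil$, and let $i_*$ be the first index with
$t_{i_*}\ge C_\eta\vt$. Then $i_*=O(\log\rho_*)$, which is both $O(\log\ell)$
and $o(\rho)$. For $i<i_*$, put
\begin{gather*}
  \mu(x)=\min\{(1-4\eta)x^{r-1},1-\delta\},\qquad \mu_i=\mu(t_i/\vt),\\
  k_i=\left\lfloor\frac{(1-\delta)\ell}{r\,\Gamma(\mu_i)}\right\rfloor,\qquad
  s_i=\left\lceil\frac{t_{i+1}-t_i}{rk_i}\right\rceil .
\end{gather*}
Since $\ell^{-O(1)}\le\mu_i\le1-\delta$, we have
$c\ell/\log\ell\le k_i\le C\ell$. In particular $s_i=o(\vt)$. By
\eqref{E_ident}, $1/p$ has order $\vt e^{\ell/r}$.

\begin{lem}\label{L_rounds}
Without examining any pair that meets $W_2$, we can with high probability find
sets $A_0\subset A_1\subset\cdots\subset A_{i_*}\subset W_0\cup W$ with
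$|A_i|=t_i$, such that $A_{i+1}$ is infected by $A_i$ together with $s_i$
seeds from $W_1$.
\end{lem}

\begin{proof}
Round $i$ constructs $A_{i+1}$ from $A_i$ in three steps. During the rounds
some vertices of $W$ become \emph{primed}, and some primed vertices are later
\emph{discarded}. Both labels are permanent. A primed vertex that has not been
discarded is \emph{available}. All vertices of $A_i\cap W$ will be discarded
ones.

\smallskip\noindent\textbf{Step 1: priming.}
For each unprimed $w\in W$, examine the pairs from $w$ to
$A_i\setminus A_{i-1}$ (where $A_{-1}=\emptyset$). Declare $w$ primed if it
now has at least $r-1$ neighbours in $A_i$.

Unprimed vertices play no part in Steps 2 and 3, so these pairs have not been
examined before. Reading them from an array as in Section~\ref{S_explore}, we
see that the number of vertices primed in rounds $0,\ldots,i$ is binomial,
with mean
\[
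  |W|\,\P\big(\Bin(t_i,p)\ge r-1\big)
  =(1-3\eta+o(1))\frac{(t_i/\vt)^{r-1}}{p}\gg\vt .
\]
Hence it is at least $(1+\eta/2)\mu_i/p$, except with probability $e^{-\vt}$.

\smallskip\noindent\textbf{Step 2: finding clusters.}
Make $\lceil\mu_i/(p\ell^3)\rceil$ trials. In each, pick an available vertex,
the \emph{root}, and search its component in the graph on the available
vertices. Vertices are processed one at a time: we examine the pairs from the
vertex to all available vertices, and then discard it. The trial ends when the
component is exhausted or $k_i$ vertices have been processed. In the latter
case it succeeds, and these $k_i$ vertices form a connected \emph{cluster}.

As $\mu_i$ is non-decreasing, rounds $0,\ldots,i$ discard
$O(\ell\log\ell\cdot\mu_i/(p\ell^3))=o(\mu_i/p)$ vertices. So each trial
starts with at least $N=\lceil\mu_i/p\rceil$ available vertices, and no pair
of these has been examined. Write $k=k_i$. Given the past, the trial succeeds
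with at least the probability that the component of a given vertex in
$\G_{N,p}$ is a tree of size $k$. Since $k^2/N\to0$, this is at least
\[
  \binom{N-1}{k-1}k^{k-2}p^{k-1}(1-p)^{kN}
  \sim\frac{(k\mu_i)^{k-1}}{k!}e^{-k\mu_i}
  \ge ck^{-3/2}e^{-k\Gamma(\mu_i)} .
\]
As $k\Gamma(\mu_i)\le(1-\delta)\ell/r$, the number of successes dominates a
binomial variable with mean at least $\vt e^{\delta\ell/r}\ell^{-O(1)}\gg\vt$.
Except with probability $e^{-\vt}$, we obtain $\lceil\vt\rceil$ clusters. They
are disjoint from each other and from $A_i$.

\smallskip\noindent\textbf{Step 3: choosing seeds.}
Go through the vertices of $W_1$ in turn, and examine the pairs from each to
the roots of those clusters from Step 2 that are still unclaimed. If the
vertex is adjacent to at least $r$ such roots, make it a seed and let it claim
$r$ of their clusters. Stop when this has happened $s_i$ times.

These pairs are fresh, because the roots are new in each round. As
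$s_i=o(\vt)$, at least $\vt/2$ clusters are always unclaimed. So each vertex
succeeds with conditional probability at least $c(\vt p)^r\ge c\vt/n$. Hence
we find $s_i$ seeds, except with probability $e^{-c\vt}$.

\smallskip
Every vertex of a claimed cluster has $r-1$ neighbours in $A_i$, and its root
is also adjacent to a seed. As clusters are connected, $A_i$ and the new seeds
infect all $rk_is_i\ge t_{i+1}-t_i$ vertices in the claimed clusters. We add
$t_{i+1}-t_i$ of them to $A_i$ to form $A_{i+1}$. The probability that some
round fails is $O(e^{-c\vt}\log\ell)=o(1)$.
\end{proof}

\subsection{Completing the infection}

\begin{proof}[Proof of Proposition~\ref{P_UB}]
First we count the seeds used in the rounds. The function $\Gamma(\mu(x))$ is
non-increasing, and $t_{i+1}\le(1+2\delta)t_i$. Comparing with an integral and
using \eqref{E_kappa},
\begin{align*}
  \sum_{i<i_*}(t_{i+1}-t_i)\Gamma(\mu_i)
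  &\le(1+2\delta)\vt\int_0^{C_\eta}\Gamma(\mu(x))\,dx\\
  &\le(1+2\delta)\vt\left(\frac{\kappa}{(1-4\eta)^{1/(r-1)}}
  +C_\eta\Gamma(1-\delta)\right).
\end{align*}
Also
\[
  \sum_{i<i_*}s_i\le i_*+\frac{1+o(1)}{(1-\delta)\ell}
  \sum_{i<i_*}(t_{i+1}-t_i)\Gamma(\mu_i).
\]
Taking $\eta$ and then $\delta$ small enough, Lemmas~\ref{L_start}
and~\ref{L_rounds} therefore use at most $(1+\delta'/2)m_*$ seeds.

Let $A=A_{i_*}$ and $k=\lfloor\eta n/20\rfloor$. Explore from $A$ inside
$A\cup W_2$. Since $|A|\ge C_\eta\vt$, Lemma~\ref{L_tail}(iii) shows that with
high probability at least $k$ vertices are listed. In that case, a vertex
$w\in W_2$ can stay uninfected only if $Y_w>k$. A vertex outside $A\cup W_2$
has at least $k-|A|\ge k/2$ unexamined pairs to infected vertices of $W_2$. So
the expected number of uninfected vertices on this event is at most
\[
  n\,\P\big(\Bin(\lceil k/2\rceil,p)<r\big)\le ne^{-cnp}.
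\]
This is $o(m_*)$, because $n/m_*$ is at most polynomial in $np$ by
\eqref{E_ident}. By Markov's inequality, with high probability $o(m_*)$
vertices are uninfected, and we add them to the seeds. Every step takes
polynomial time.
\end{proof}

\section{Time dependent branching processes}\label{S_BP}

Here we prove Theorem~\ref{T_BP}, together with two properties of the process
conditioned on survival.

\subsection{A change of measure}

It is convenient to work in continuous time. Let
\[
  \lambda(t)=\frac{d}{dt}\,\eps\binom tr=\vt^{1-r}\prod_{i=1}^{r-1}(t-\rho_i).
\]
By Rolle's theorem the roots $\rho_i$ lie in $(0,r-1)$, and comparing
coefficients gives $\sum\rho_i=(r-1)^2/2$. Let $\Pi(t)$ count the points up to
time $t$ of a Poisson process on $[r-1,\infty)$ with rate $\lambda$, and put
$X_t=a+\Pi(t)-t$. At integer times this is the process of Theorem~\ref{T_BP},
and it can first reach $0$ only at an integer time. The function
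\[
  h(t)=\frac{\lambda'(t)}{\lambda(t)}=\sum_{i=1}^{r-1}\frac1{t-\rho_i}
\]
does not depend on $\eps$, and satisfies $0\le h(t)-(r-1)/t\le Ct^{-2}$.

For integers $\tau\ge r-1$ and $x\ge1$, let $\P_{\tau,x}$ be the law of the
process started from $X_\tau=x$. Let $\Q_{\tau,x}$ be its law when the rate
$\lambda$ is replaced by $1$. On the time interval $[\tau,T]$, the density of
$\P_{\tau,x}$ with respect to $\Q_{\tau,x}$ is
$\exp(\int\log\lambda\,d\Pi-\int(\lambda-1)\,dt)$. Writing $d\Pi=dX+dt$ and
integrating by parts, this equals
\begin{equation}\label{E_density}
  \lambda(\tau)^{-x}\exp\Big(-\int_\tau^T\Gamma(\lambda(t))\,dt\Big)\cdot
  \exp\Big(-\int_\tau^Th(t)X_t\,dt\Big)\lambda(T)^{X_T}.
\end{equation}

This leads to the following evolution, which does not involve $\eps$. Let
$u_\tau$ be a non-negative vector, supported on the integers $k>\tau$, that
decays faster than any exponential. For $t\ge\tau$, put
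\[
  u_t(k)=\sum_ju_\tau(j)\,\E_{\Q_{\tau,j-\tau}}\Big[e^{-\int_\tau^thX};\
  X>0\text{ on }[\tau,t],\ X_t=k-t\Big].
\]
Then $u_t$ is supported on $k>t$ and decays in the same way, which justifies
the termwise differentiation below. At non-integer times,
\begin{equation}\label{E_forward}
  \dot u_t(k)=u_t(k-1)-u_t(k)-h(t)(k-t)u_t(k)\qquad(k>t).
\end{equation}
At an integer time $t$, the coordinate $k=t$ drops to $0$. Norms and inner
products of vectors are those of $\ell^2(\mathbb Z)$.

\subsection{Airy asymptotics}

Let $f(y)$ be the positive multiple of $\Ai(y-z_1)$ with $\int_0^\infty f^2=1$.
Thus $f(0)=0$, $f>0$ on $(0,\infty)$ and $f''=(y-z_1)f$. Put
\begin{gather*}
  s=s(t)=\Big(\frac{2(r-1)}t\Big)^{1/3},\qquad
  A(t)=\omega t^{1/3}-\frac r6\log t,\qquad \nu(t)=s^{-1/2}e^{A(t)},\\
  q(y)=\frac{z_1}6y-\frac{r-2}{12(r-1)}y^2,\qquad
  \Phi(t,x)=e^{A(t)}\big(1+sq(sx)\big)f(sx).
\end{gather*}
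Let $\phi_t(k)=\Phi(t,k-t)/\nu(t)$ for $k>t$, and $\phi_t(k)=0$ otherwise.
Then $\|\phi_t\|=1+O(s)$ and $\dot\nu/\nu=z_1s^2/2+O(s^3)$.

The next two claims are proved in Appendix~\ref{A_tech}. The first says that
$\Phi$ nearly solves the equation dual to \eqref{E_forward}. The second is a
spectral gap estimate. Put $\Delta=z_2-z_1>0$.

\begin{claim}\label{C_approx}
For all large $t$ and all $x\ge0$,
\[
  \big|\partial_t\Phi-\partial_x\Phi+\Phi(t,x+1)-\Phi(t,x)-h(t)x\Phi\big|
  \le Cs^4e^{A(t)}e^{-sx}.
\]
\end{claim}

\begin{claim}\label{C_gap}
For all large $t$ and every $u\in\ell^2$ supported on $k>t$,
\begin{multline*}
  \sum_k\big(u(k)-u(k-1)\big)^2+2h(t)\sum_k(k-t)u(k)^2\\
  \ge s^2\big(z_2\|u\|^2-\Delta\la u,\phi_t\ra^2\big)-Cs^3\|u\|^2 .
\end{multline*}
\end{claim}

\begin{lem}\label{L_airy}
There are constants $t_*$ and $C$ for which the following hold.
\begin{enumerate}[nolistsep,label=(\roman*)]
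\item If $t_*\le\tau\le t$, then $\nu(t)\|u_t\|\le C\nu(\tau)\|u_\tau\|$.
\item If $\tau\ge r-1$ and $u_\tau$ is a unit mass, then there is
  $g_\infty>0$ such that $\|\nu(t)u_t-g_\infty\phi_t\|\to0$ as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M(t)=\nu(t)\|u_t\|$ and $g(t)=\nu(t)\la u_t,\phi_t\ra$. The function $M$
jumps only downwards. The function $g$ is continuous, because $\Phi(t,0)=0$.
By \eqref{E_forward}, summation by parts, Claim~\ref{C_approx} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{E_g}
  |\dot g|\le Cs^4M .
\end{equation}
Also by \eqref{E_forward}, the derivative of $\|u_t\|^2$ is minus the left
side in Claim~\ref{C_gap}. Hence
\begin{equation}\label{E_M}
  \frac{d}{dt}M^2\le-\Delta s^2(M^2-g^2)+Cs^3M^2 .
\end{equation}

Let $\tau\ge t_*$, with $t_*$ large, and put $\bar g(t)=\sup_{[\tau,t]}|g|$.
The right side of \eqref{E_M} is at most $-\frac12\Delta s^2(M^2-2g^2)$, and
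so $M(t)\le\max\{M(\tau),2\bar g(t)\}$. Since $|g(\tau)|\le2M(\tau)$ and
$\int_\tau^\infty s^4\le Cs(\tau)$, we deduce from \eqref{E_g} that
\[
  \bar g(t)\le2M(\tau)+Cs(\tau)\big(M(\tau)+2\bar g(t)\big).
\]
As $s(\tau)$ is small, $\bar g(t)\le CM(\tau)$, and (i) follows.

By (i) and \eqref{E_g}, $g(t)$ converges to a limit $g_\infty$ with
\begin{equation}\label{E_ginf}
  |g_\infty-g(\tau)|\le Cs(\tau)M(\tau).
\end{equation}
Since $M$ is bounded, $D=M^2-g^2$ satisfies $\dot D\le-\Delta s^2D+O(s^3)$. As
$\int^\infty s^2=\infty$ and $s\to0$, this gives $\limsup D\le0$. Therefore
\[
  \|\nu u_t-g\phi_t\|^2=D+g^2(\|\phi_t\|^2-1)\to0 .
\]
So $\|\nu u_t-g_\infty\phi_t\|\to0$. This holds for any starting time, since
we may restart the evolution at a later one. The limit $g_\infty$ is linear in
$u_\tau$. It is non-negative, because $u_t\ge0$ and $\phi_t$ is within $O(s)$
of a non-negative unit vector.

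It remains to see that $g_\infty>0$. If $u_\tau$ is the unit mass at
$\tau+\lfloor1/s(\tau)\rfloor$, then $g(\tau)\ge cs(\tau)^{1/2}M(\tau)$. So
$g_\infty>0$ by \eqref{E_ginf}, provided that $\tau$ is large. Any other unit
mass evolves into a vector that dominates a positive multiple of such a mass
at a large integer time. This proves (ii).
\end{proof}

\subsection{Survival probabilities}

Let $T=\lfloor\vt-\vt^{2/3}\rfloor$. Theorem~\ref{T_BP} is the case
$\tau=r-1$, $x=a-r+1$ of the following.

\begin{prop}\label{P_surv}
Fix integers $\tau\ge r-1$ and $x\ge1$. There is $C(\tau,x)>0$ such that, as
$\eps\to0$,
\[
  \P_{\tau,x}(X_t>0\text{ for all }t\ge\tau)\sim
  C(\tau,x)\,\vt^{\gamma_{r,\tau+x}}e^{-\kappa\vt-\omega\vt^{1/3}} .
\]
The same asymptotics hold for survival until time $K$, whenever
$(K-\vt)/\vt^{2/3}\to\infty$.
\end{prop}

\begin{proof}
Let $u_\tau$ be the unit mass at $\tau+x$, and for $k>T$ put
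$\chi(k)=\lambda(T)^{k-T}\,\P_{T,k-T}(\text{survival})$. By \eqref{E_density}
and the Markov property,
\begin{equation}\label{E_surv}
  \P_{\tau,x}(\text{survival})
  =\lambda(\tau)^{-x}e^{-\int_\tau^T\Gamma(\lambda)}\,\la u_T,\chi\ra .
\end{equation}

We first find the limit of $\chi$. Uniformly for bounded $v\ge0$,
\begin{equation}\label{E_lam}
  \lambda(T+v\vt^{2/3})=1+(r-1)(v-1)\vt^{-1/3}+O(\vt^{-2/3}).
\end{equation}
Suppose that $X_T\sim y\vt^{1/3}$ with $y>0$. By the functional central limit
theorem, $\vt^{-1/3}X_{T+v\vt^{2/3}}$ converges on compact intervals to
\[
  y+B_v+(r-1)(v^2/2-v),
\]
where $B$ is a standard Brownian motion. The probabilities of staying positive
on a compact interval converge too, since the limit almost surely crosses $0$
when it first hits $0$. After time $T+3\vt^{2/3}$ the rate is at least
$1+\vt^{-1/3}$, so that $(1+\vt^{-1/3})^{-X_t}$ is a supermartingale. Hence
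the probability of reaching $0$ after time $T+v\vt^{2/3}$ tends to $0$, as
$\eps\to0$ and then $v\to\infty$. It follows that the survival probability
converges to the probability that the limit process stays positive forever,
which is positive. The same is true of survival until time $K$.

By \eqref{E_lam} we also have $\lambda(T)^{k-T}\to e^{-(r-1)y}$ when
$k-T\sim y\vt^{1/3}$, and $\chi(k)\le\exp(-c(k-T)\vt^{-1/3})$ for all $k>T$.
Recall that $s(T)$ is asymptotic to a constant multiple of $\vt^{-1/3}$. So
$\|\chi\|=O(s(T)^{-1/2})$, and by dominated convergence
$s(T)^{1/2}\la\phi_T,\chi\ra$ has a positive limit. Lemma~\ref{L_airy}(ii) now
gives
\begin{equation}\label{E_inner}
  \la u_T,\chi\ra\sim\frac{C}{\nu(T)s(T)^{1/2}}=Ce^{-A(T)}
  \sim C'\vt^{r/6}e^{-\omega\vt^{1/3}} .
\end{equation}

The other factors in \eqref{E_surv} are explicit. First, $\lambda(\tau)^{-x}$
is a constant multiple of $\vt^{(r-1)x}$. Next, up to terms that converge as
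$\eps\to0$, we have $\int_\tau^\vt\lambda=\vt/r$ and
\[
  \int_\tau^\vt\log\frac{t-\rho_i}{\vt}\,dt=-\vt+(\tau-\rho_i)\log\vt .
\]
Finally, $\int_T^\vt\Gamma(\lambda)$ converges by \eqref{E_lam}. So, up to a
convergent term,
\[
  \int_\tau^T\Gamma(\lambda)=\kappa\vt-
  \Big((r-1)\tau-\frac{(r-1)^2}2\Big)\log\vt .
\]
Substituting into \eqref{E_surv} completes the proof.
\end{proof}

\begin{lem}\label{L_cond}
Fix $a\ge r$, and condition the process of Theorem~\ref{T_BP} on survival.
\begin{enumerate}[nolistsep,label=(\roman*)]
\item For every $\delta>0$ there is $B$ such that, for all small $\eps$, with
  probability at least $1-\delta$ we have $X_t\le Bt^{3/4}$ for all integers
  $1\le t\le T$.
\item For every fixed $L$, the vector $(Z_1,\ldots,Z_L)$ converges in
  distribution as $\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_{r-1}$ be the unit mass at $a$. For an integer $t\in[t_*,T]$, let
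$u'_t$ be the restriction of $u_t$ to $k\ge t+t^{3/4}$, and let $u'_T$ be its
evolution to time $T$. By \eqref{E_density}, Lemma~\ref{L_airy}(i) and
\eqref{E_inner},
\[
  \P(X_t\ge t^{3/4}\mid\text{survival})
  =\frac{\la u'_T,\chi\ra}{\la u_T,\chi\ra}\le C\nu(t)\|u'_t\| .
\]
Now $\|u'_t\|\le\Q_{r-1,a-r+1}(X_t\ge t^{3/4})\le Ce^{-c\sqrt t}$ by
Chernoff's bound, whereas $\nu(t)=e^{O(t^{1/3})}$. So for some $t_1$, with
conditional probability at least $1-\delta$, we have $X_t<t^{3/4}$ for all
integers $t\in[t_1,T]$. As $X_t\le X_{t_1}+t_1$ for $t\le t_1$, this gives (i).

For (ii), we may take $L\ge r$. Fix possible values of $Z_1,\ldots,Z_L$ that
keep $X$ positive, and let $j$ be their sum. Their probability is asymptotic
to a constant multiple of $\vt^{-(r-1)j}$, and they lead to a state with
$L+X_L=a+j$. Since $\gamma_{r,a+j}-\gamma_{r,a}=(r-1)j$, their conditional
probability converges by Proposition~\ref{P_surv}. Tightness follows from (i).
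\end{proof}

\section{The critical window}\label{S_window}

In this section we prove Theorem~\ref{T_window}, and then deduce
Theorem~\ref{T_size}. Fix $a$ and $x$, and let $p$ be as in
Theorem~\ref{T_window}. Then
\[
  \kappa\vt=a\log n-3z_1\big(\tfrac{ar}2\log n\big)^{1/3}
  +\gamma_{r,a}\log\log n-x+o(1),
\]
and so $\omega\vt^{1/3}=3z_1(\frac{ar}2\log n)^{1/3}+o(1)$. By
Theorem~\ref{T_BP}, there is $c'_{r,a}>0$ such that
\begin{equation}\label{E_mean}
  \binom na\Psi_a(np^r)\to\mu:=c'_{r,a}e^x .
\end{equation}
Put $K=\lceil\vt+\vt^{3/4}\rceil$. Call a set of size $a$ \emph{large} if it
infects at least $K$ vertices, and let $N(G)$ be the number of large sets in a
graph $G$. Fix $I\subset[n]$ with $|I|=a$.

\subsection{The first moment}

Explore $\Gnp$ from $I$, and let $\hat Z_t=\#\{w\notin I:Y_w=t\}$.

\begin{lem}\label{L_first}
We have
$\P(I\text{ is large})\sim\P(I\text{ is contagious})\sim\Psi_a(np^r)$.
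Moreover, the total variation distance between the law of
$(\hat Z_t)_{t\le K}$ given that $I$ is large, and the law of $(Z_t)_{t\le K}$
given survival, tends to $0$.
\end{lem}

\begin{proof}
Let $k=O(\log n)$, and let $j_1,\ldots,j_k\ge0$ have sum $j\le\log^2n$. Then
\[
  \P(\hat Z_t=j_t,\ t\le k)=\frac{(n-a)!}{(n-a-j)!}
  \prod_{t\le k}\frac{q_t^{j_t}}{j_t!}\Big(1-\sum_{t\le k}q_t\Big)^{n-a-j}.
\]
By \eqref{E_q}, this is $(1+o(1))\P(Z_t=j_t,\ t\le k)$, uniformly in the
$j_t$. In both models the sum of the first $k$ variables has mean $O(\log n)$,
so it exceeds $\log^2n$ with probability at most
$e^{-\log^2n}=o(\Psi_a)$. Together with Proposition~\ref{P_surv}, this gives
the total variation statement. It also shows that $I$ is large, and that $I$
infects at least $C\vt$ vertices, each with probability $(1+o(1))\Psi_a$, for
any fixed $C\ge2$.

If $C$ is large enough then, by Lemma~\ref{L_tail}(iii) with $\eta=1/2$, the
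exploration stops at a size in $[C\vt,n/40]$ with probability $o(n^{-a})$. If
it passes size $n/40$ and $I$ is not contagious, then $Y_w>n/40$ for some $w$.
This has probability at most $ne^{-cnp}=o(n^{-a})$.
\end{proof}

In particular $\E N(\Gnp)\to\mu$, and with high probability every large set is
contagious. So it suffices to find the limit law of $N(\Gnp)$.

\subsection{The graph grown by a large set}

Condition on $I$ being large. Let $V=\{v_1,\ldots,v_K\}$, and let $H$ be the
graph on $V$ in which each $v_j$ with $j>a$ is joined to its $r$ parents. We
identify $v_j$ with $j$, so that $V=[K]$ and $I=[a]$. Let $\pi(j)<j$ be the
step in which $j$ is listed, which is also its last parent. The function $\pi$
is determined by $(\hat Z_t)$. Given all the $Y_w$, the positions of the first
$r-1$ ones in each column of the array are uniform. Hence, given $\pi$, the
other parents of the vertices $j>a$ are independent uniform $(r-1)$-subsets of
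$[\pi(j)-1]$.

For $S\subset V$, let $e_H(S)$ be the number of edges of $H$ inside $S$, and
define the \emph{deficiency}
\begin{equation}\label{E_def}
  D(S)=r|S|-e_H(S)
  =r|S\cap I|+\#\{(j,i):j\in S,\ i\notin S,\ i\text{ is a parent of }j\}.
\end{equation}
Call $S$ \emph{closed} if it contains the parents of all its elements.

\begin{defn}
The graph $H$ is \emph{$L$-rigid} if the following hold for all $S\subset V$.
\begin{enumerate}[nolistsep,label=(R\arabic*)]
\item If $D(S)\le ra$ and $I\not\subset S$, then $|S|\le LK^{19/20}$.
\item If $S$ is closed and some $u\in I$ has at most $r$ neighbours of $H$ in
  $S$, then $S\subset[L]$.
\end{enumerate}
\end{defn}

\begin{lem}\label{L_rigid}
For every $\delta>0$ there is $L$ such that, for all large $n$, $H$ is
$L$-rigid with conditional probability at least $1-\delta$.
\end{lem}

\begin{proof}
We discard a bounded number of events below, each of probability as small as
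we please. Since $j$ is listed in step $\pi(j)$, we have
$j-\pi(j)\le a+\sum_{t\le\pi(j)}(\hat Z_t-1)$. If $\pi(j)>T$, then
$j-\pi(j)\le K-T\le3j^{3/4}$. So by Lemmas~\ref{L_cond}(i) and~\ref{L_first}
we may assume that, for some constant $B$,
\begin{equation}\label{E_lag}
  j-\pi(j)\le Bj^{3/4}\qquad(a<j\le K).
\end{equation}
Condition on $\pi$. The estimates that follow are uniform over all $\pi$
satisfying \eqref{E_lag}.

For $j>a$, let $\sigma(j)$ be a uniformly chosen parent of $j$ other than
$\pi(j)$. The $\sigma(j)$ are independent, and uniform on $[\pi(j)-1]$. They
define a forest rooted at $I$. Let $\cD_w$ consist of $w$ and its descendants
in this forest.

\smallskip\noindent\textbf{Step 1: many branches at each seed.}
By \eqref{E_lag}, $\P(\sigma(j)=w)\ge1/j$ for each fixed $w$ and all large
$j$, and $\sum1/j=\infty$. So for any $M$ there is $t_1$ for which the
following holds with probability close to $1$. Every $u\in I$ has $ra+1$
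children $w$ in the forest with $|\cD_w\cap[t_1]|\ge M$. We select such
children using only the restriction of $\sigma$ to $[t_1]$, and call their
sets $\cD_w$ the \emph{branches} at $u$. The branches at $u$ are disjoint. We
may take $t_1$ as large as we wish.

\smallskip\noindent\textbf{Step 2: branches keep growing.}
Let $\cD$ be a branch. Put $t_{i+1}=\lceil1.01t_i\rceil$ and
$d_i=|\cD\cap[t_i]|$, and suppose that $t_{i+1}\le K$. By \eqref{E_lag}, all
but $O(t_i^{3/4})$ of the $j\in(t_i,t_{i+1}]$ have $\pi(j)>t_i$. Given
$\sigma$ on $[t_i]$, each of these has $\sigma(j)\in\cD\cap[t_i]$
independently with probability at least $d_i/t_{i+1}$. If $t_1$ is large, the
expected number that do so is at least $0.0098d_i$. By Chernoff's bound,
except with probability $e^{-cd_i}$,
\[
  d_{i+1}\ge1.0095\,d_i\ge(t_{i+1}/t_i)^{9/10}d_i ,
\]
where $c$ is an absolute constant. The total failure probability is at most
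$\sum_{i\ge0}\exp(-cM\,1.0095^i)$, which is small if $M$ is large. Hence, for
some $c_1>0$ and with probability close to $1$, every branch satisfies
\begin{equation}\label{E_growth}
  |\cD\cap[t]|\ge c_1t^{9/10}\qquad(t_1\le t\le K).
\end{equation}

\smallskip\noindent\textbf{Step 3: every long path meets every branch.}
For large $j\le K$, let $P_j$ be the path
$j,\pi(j),\pi^2(j),\ldots$ with $\lfloor j^{1/5}\rfloor$ steps. By
\eqref{E_lag}, it lies in $[j-Bj^{19/20},j]$. Reveal $\sigma$ in increasing
order. As long as \eqref{E_growth} has not failed, each $i\in P_j$ joins a
given branch $\cD$ with conditional probability
\[
  \frac{|\cD\cap[\pi(i)-1]|}{\pi(i)-1}\ge c_1j^{-1/10}.
\]
So the probability that \eqref{E_growth} holds and $P_j$ misses $\cD$ is at
most $\exp(-c_1j^{1/10})$, which is summable. Thus there is $L_0$ such that,
with probability close to $1$, $P_j$ meets every branch for every $j>L_0$.

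\smallskip\noindent\textbf{Step 4: rigidity.}
Suppose that $D(S)\le ra$ and $u\in I\setminus S$. Each branch at $u$ that
meets $S$ contains some $j\in S$ with $\sigma(j)\notin S$. By \eqref{E_def},
one of the $ra+1$ branches at $u$ is therefore disjoint from $S$. So for each
$j\in S$ with $j>L_0$, the path $P_j$ leaves $S$. That is, there is $i\in S$
with $\pi(i)\notin S$ and $0\le j-i\le BK^{19/20}$. By \eqref{E_def} there are
at most $ra$ such vertices $i$. Hence $|S|\le L_0+ra(BK^{19/20}+1)$, which
gives (R1) for a suitable $L\ge L_0$.

Finally, suppose that $S$ is closed and $u\in I$ has at most $r$ neighbours in
$S$. Then some branch $\cD_w$ at $u$ has $w\notin S$. As $S$ is closed, it is
disjoint from $\cD_w$, and it contains $P_j$ for every $j\in S$ with $j>L_0$.
By Step 3 there is no such $j$, which gives (R2).
\end{proof}

\subsection{The other large sets}

Let $\zeta(H)\ge1$ be the number of sets $I'\subset V$ of size $a$ with
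$I\subset\la I',H\ra$. Each of them infects all of $V$, and so is large. Let
$H_L$ be the subgraph of $H$ induced on $[L]$, and define $\zeta(H_L)$ in the
same way. We write $G=\Gnp$.

\begin{lem}\label{L_others}
Fix $L$. Condition on $I$ being large, and on the list $v_1,\ldots,v_K$ and
the graph $H$. If $H$ is $L$-rigid, then $\zeta(H)=\zeta(H_L)$, and
\[
  N(G)=\zeta(H)+N(G-V)
\]
with probability $1-o(1)$, uniformly in the conditioning. In any case, $G-V$
is distributed as $\G_{n-K,p}$.
\end{lem}

\begin{proof}
The conditioning says that the edges of $H$ are present, that each $v_j$ with
$j>a$ has no other neighbours among $v_1,\ldots,v_{\pi(j)}$, and that no
vertex outside $V$ is listed before $v_K$. The last two conditions are
decreasing in the remaining edges, and involve only pairs that meet $V$. So
$G-V$ is distributed as $\G_{n-K,p}$. Moreover, by Harris's inequality and
Strassen's theorem, we can couple $G$ with an unconditioned copy $G'$ of
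$\Gnp$ so that
\[
  G\subset G^+:=H\cup G',\qquad G-V=G'-V .
\]

Clearly $N(G)\ge\zeta(H)+N(G-V)$. Call $I'$ \emph{exceptional} if it is large
in $G^+$, but is counted by neither $\zeta(H)$ nor $N(G'-V)$. It suffices to
show that the expected number of exceptional sets is $o(1)$.

Fix $I'\ne I$ of size $a$, and let $b=|I'\cap V|$. There are at most
$K^bn^{a-b}$ such sets for each $b$. Explore $G^+$ from $I'$, reading the
edges of $G'$ from an array $(\xi_{t,w})$. Let $U=[n]\setminus(V\cup I')$, and
let $J$ be the number of ones among the $\xi_{t,w}$ with $t\le K$ and
$w\in V$. Then $J$ is independent of $R_U$, and
$\P(J\ge j)\le(K^2p)^j$. Since $p=n^{-1/r+o(1)}$, the expected number of $I'$
with $J>r(a-b)$ is at most
\[
  \sum_{b=0}^aK^bn^{a-b}(K^2p)^{r(a-b)+1}=n^{-1/r+o(1)} .
\]
So we need only count the exceptional sets with $J\le r(a-b)$.

Suppose that $I'$ is large in $G^+$ and $J\le r(a-b)$. For $a\le k\le K$, let
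$S_k$ be the set of vertices of $V$ among the first $k$ that are listed from
$I'$. Let $J_k\le J$ be the number of ones among the $\xi_{t,w}$ with $t<k$
and $w\in S_k$. Each vertex of $S_k\setminus I'$ was listed because of $r$
edges to earlier vertices. Each of these edges is either an edge of $H$ inside
$S_k$, or is counted by $J_k$. Hence $r(|S_k|-b)\le e_H(S_k)+J_k$, that is,
\begin{equation}\label{E_Dk}
  D(S_k)\le rb+J_k\le ra .
\end{equation}
A listed vertex outside $V\cup I'$ is listed in step $Y_w$. Therefore
\begin{equation}\label{E_Sk}
  \cS_U(a+|S_k|,k)\text{ occurs for all }a\le k\le K .
\end{equation}

\smallskip\noindent\textbf{Case 1: $I\not\subset S_K$.}
By \eqref{E_Dk} and (R1), $|S_K|\le LK^{19/20}=o(\vt)$. So
$\cS_U(a+\lfloor LK^{19/20}\rfloor,K)$ occurs, and by Lemma~\ref{L_tail}(i)
this has probability at most $n^{-a+o(1)}$. The sets with $b\ge1$ thus
contribute at most $n^{-1+o(1)}$. If $b=0$ and $I'$ is exceptional, then
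$S_K\ne\emptyset$, and the first listed vertex of $V$ forces $J\ge1$. By
independence, these sets contribute at most $n^a\cdot n^{-a+o(1)}K^2p=o(1)$.

\smallskip\noindent\textbf{Case 2: $I\subset S_K$.}
Let $k$ be minimal with $I\subset S_k$. Then $k>a$, and the $k$th listed
vertex is some $u\in I$. By \eqref{E_def} and \eqref{E_Dk}, $S_k$ is closed,
$D(S_k)=ra$ and $J_k=r(a-b)$. The number of neighbours of $u$ in $H$ that lie
in $S_k$ is
\[
  r+D(S_{k-1})-D(S_k)\le r .
\]
So $S_k\subset[L]$ by (R2).

If $b=a$, then $J_k=0$, so $I'$ infects $S_k$ using only edges of $H$ inside
$S_k$. Thus $I'$ is counted by $\zeta(H_L)$, and is not exceptional. Applied
with $G'$ empty, this deterministic argument also shows that
$\zeta(H)=\zeta(H_L)$.

If $b<a$, put $j=r(a-b)$. There are $O(n^{a-b})$ choices of $I'$, since
$I'\cap V\subset[L]$. For some $k\le K$, there are at least $j$ ones among the
$\xi_{t,w}$ with $t<k$ and $w\in[L]$, and by \eqref{E_Sk} the event
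$\cS_U(a+L,k)$ occurs. These two events are independent. By
Lemma~\ref{L_tail}(ii), the contribution of such sets is at most
\[
  O(n^{a-b})\sum_{k\le K}(kLp)^je^{-k/8}=O\big((np^r)^{a-b}\big)=o(1).
  \qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{T_window}]
Condition on $I$ being large. For each fixed $L$, the graph $H_L$ converges in
distribution, by Lemmas~\ref{L_cond}(ii) and~\ref{L_first}. By
Lemmas~\ref{L_rigid} and~\ref{L_others}, the probability that
$\zeta(H)\ne\zeta(H_L)$ tends to $0$ as $n\to\infty$ and then $L\to\infty$. So
$\zeta(H)$ converges in distribution to a random variable $\zeta$ with values
in $\{1,2,\ldots\}$. The law of $\zeta$ depends only on $r$ and $a$.

Replacing $n$ by $n-K$ changes $\vt$ by $o(1)$. So the argument of
Lemma~\ref{L_first} also gives $\E N(\G_{n-K,p})\to\mu$. Viewing $\G_{n-K,p}$
as an induced subgraph of $\Gnp$, we have $N(\G_{n-K,p})\le N(\Gnp)$, and the
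two means have the same limit. Hence these variables are equal with high
probability.

Write $N=N(\Gnp)$. By symmetry and Lemmas~\ref{L_first}--\ref{L_others}, for
each $\theta>0$,
\begin{align*}
  \E[Ne^{-\theta N}]
  &=\binom na\P(I\text{ is large})\,\E[e^{-\theta N}\mid I\text{ is large}]\\
  &=\mu\,\E[e^{-\theta\zeta}]\,\E[e^{-\theta N}]+o(1).
\end{align*}
The variables $N$ are tight, since their means are bounded. The Laplace
transform $\psi$ of any subsequential limit satisfies
$-\psi'(\theta)=\mu\,\E[e^{-\theta\zeta}]\,\psi(\theta)$ and $\psi(0)=1$.
Hence
\[
  \psi(\theta)=\exp\Big(-\mu\,\E\Big[\frac{1-e^{-\theta\zeta}}{\zeta}\Big]\Big).
\]
So $N$ converges in distribution to a compound Poisson variable, which equals
$0$ with probability $\exp(-\mu\,\E[1/\zeta])$. By Lemma~\ref{L_first}, the
same holds for the number of contagious sets of size $a$. By \eqref{E_mean},
the theorem follows with $c_{r,a}=c'_{r,a}\,\E[1/\zeta]>0$.
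\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_size}]
Passing to subsequences, we may assume that $m_*$ converges to some
$m_\infty\in[0,\infty]$. If $m_\infty=\infty$, the result is given by
Propositions~\ref{P_LB} and~\ref{P_UB}. This case includes the range
$1\ll d\ll(n/\log n)^{(r-1)/r}$, where the explicit formula follows from
\eqref{E_ident}.

If $m_\infty<\infty$, then $\kappa\vt=(m_\infty+o(1))\log n$. Let $a\ge r$ be
an integer. By Theorem~\ref{T_window} and monotonicity in $p$, with high
probability $m(\Gnp,r)\le a$ if $a>m_\infty$, and $m(\Gnp,r)>a$ if
$a<m_\infty$. So with high probability
\[
  \max\{r,m_\infty\}\le m(\Gnp,r)\le\max\{r,\lfloor m_\infty\rfloor+1\},
\]
which implies the stated bounds.
\end{proof}

\appendix
\section{Technical lemmas}\label{A_tech}

We use two standard facts about the Airy function (see, e.g.,
\cite[Appendix~A]{MZ16} for the second). First, $\Ai(y)$ and all its
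derivatives decay faster than any exponential as $y\to\infty$. Second, the
operator $-d^2/dy^2+y$ on $L^2(0,\infty)$, with a Dirichlet condition at $0$,
has a complete orthogonal system of eigenfunctions $\Ai(y-z_i)$, with
eigenvalues $z_i$.

\subsection{Proof of Claim~\ref{C_approx}}

Put $y=sx$ and $F=f+sqf$, so that $\Phi=e^AF(y)$. From the definitions,
\[
  \frac{\dot s}{s}=-\frac{s^3}{6(r-1)},\qquad
  \dot A=\frac{z_1}2s^2-\frac{r}{12(r-1)}s^3,\qquad
  hx=\frac{s^2y}2+O(s^5y).
\]
By Taylor's theorem,
\[
  \Phi(t,x+1)-\Phi(t,x)-\partial_x\Phi
  =e^A\Big(\frac{s^2}2F''+\frac{s^3}6F'''+O(s^4e^{-y})\Big).
\]
So the expression in the claim, divided by $e^A$, equals
\[
  \frac{s^2}2\big(F''-(y-z_1)F\big)
  +s^3\Big(\frac{f'''}6-\frac{yf'}{6(r-1)}-\frac{rf}{12(r-1)}\Big)
  +O(s^4e^{-y}).
\]
Since $f''=(y-z_1)f$, we have $F''-(y-z_1)F=s(q''f+2q'f')$ and
$f'''=f+(y-z_1)f'$. The main terms therefore add up to
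\[
  s^3\Big(q'+\frac{y-z_1}6-\frac y{6(r-1)}\Big)f'
  +s^3\Big(\frac{q''}2+\frac16-\frac r{12(r-1)}\Big)f .
\]
Both brackets vanish by the choice of $q$. \qed

\subsection{Proof of Claim~\ref{C_gap}}

Put $u_j=u(\lfloor t\rfloor+j)$ for $j\ge0$, so that $u_0=0$, and let
$\mathcal E=\sum_{j\ge1}(u_j-u_{j-1})^2$. We may assume that
$\mathcal E\le z_2s^2\|u\|^2$ and that the left side of the claim is finite,
as otherwise there is nothing to prove. Let $U$ be the piecewise linear
function on $[0,\infty)$ with $U(j)=u_j$. Then
\[
  \int U'^2=\mathcal E,\qquad
  \int U^2=\|u\|^2-\frac{\mathcal E}6=(1+O(s^2))\|u\|^2,\qquad
  \int xU^2\le\sum_j\big(j+\tfrac12\big)u_j^2 .
\]
Since $2h(t)\ge s^3$ and $\lfloor t\rfloor+j-t\ge j-1$, the left side of the
claim is at least
\[
  \int\big(U'^2+s^3xU^2\big)-\tfrac32s^3\|u\|^2 .
\]
The Dirichlet operator $-d^2/dx^2+s^3x$ has eigenvalues $s^2z_i$, and its
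normalized ground state is $\psi(x)=s^{1/2}f(sx)$. Hence
\[
  \int\big(U'^2+s^3xU^2\big)\ge
  s^2\Big(z_2\int U^2-\Delta\Big(\int U\psi\Big)^2\Big).
\]
Finally, $\int U\psi=\sum_{j\ge1}u_j\psi_j$, where
$\psi_j=\int(1-|x-j|)_+\psi(x)\,dx$. We have
$\psi_j-\phi_t(\lfloor t\rfloor+j)=O(s^{3/2}e^{-sj})$, and this difference has
$\ell^2$ norm $O(s)$. So
$(\int U\psi)^2=\la u,\phi_t\ra^2+O(s)\|u\|^2$, and the claim follows. \qed

\begin{thebibliography}{99}

\bibitem{AK18}
O.~Angel and B.~Kolesnik, \emph{Sharp thresholds for contagious sets in random
graphs}, Ann. Appl. Probab. \textbf{28} (2018), 1052--1098. arXiv:1611.10167.

\bibitem{AK21}
O.~Angel and B.~Kolesnik, \emph{Large deviations for subcritical bootstrap
percolation on the Erd\H{o}s--R\'enyi graph}, J. Stat. Phys. \textbf{185}
(2021), Article 8. arXiv:1705.06815.

\bibitem{BHJ92}
A.~D. Barbour, L.~Holst and S.~Janson, \emph{Poisson Approximation}, Oxford
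University Press, 1992.

\bibitem{CLR79}
J.~Chalupa, P.~L. Leath and G.~R. Reich, \emph{Bootstrap percolation on a
Bethe lattice}, J. Phys. C \textbf{12} (1979), L31--L35.

\bibitem{EFW21}
A.~Elvey Price, W.~Fang and M.~Wallner, \emph{Compacted binary trees admit a
stretched exponential}, J. Combin. Theory Ser. A \textbf{177} (2021), 105306.
arXiv:1908.11181.

\bibitem{FKR17}
U.~Feige, M.~Krivelevich and D.~Reichman, \emph{Contagious sets in random
graphs}, Ann. Appl. Probab. \textbf{27} (2017), 2675--2697.

\bibitem{GS15}
A.~Guggiola and G.~Semerjian, \emph{Minimal contagious sets in random regular
graphs}, J. Stat. Phys. \textbf{158} (2015), 300--358.

\bibitem{JLTV12}
S.~Janson, T.~{\L}uczak, T.~Turova and T.~Vallier, \emph{Bootstrap percolation
on the random graph $G_{n,p}$}, Ann. Appl. Probab. \textbf{22} (2012),
1989--2047.

\bibitem{K22}
B.~Kolesnik, \emph{The sharp $K_4$-percolation threshold on the
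Erd\H{o}s--R\'enyi random graph}, Electron. J. Probab. \textbf{27} (2022).
arXiv:1705.08882.

\bibitem{MZ16}
P.~Maillard and O.~Zeitouni, \emph{Slowdown in branching Brownian motion with
inhomogeneous variance}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{52} (2016). arXiv:1307.3583.

\bibitem{M15}
B.~Mallein, \emph{Maximal displacement of a branching random walk in
time-inhomogeneous environment}, Stochastic Process. Appl. \textbf{125}
(2015). arXiv:1307.4496.

\bibitem{ST85}
G.-P. Scalia-Tomba, \emph{Asymptotic final-size distribution for some
chain-binomial processes}, Adv. in Appl. Probab. \textbf{17} (1985), 477--495.

\bibitem{TC26}
\emph{Full asymptotic enumeration of tree-child networks via an Airy
semigroup}, preprint (2026). arXiv:2612.06641.

\end{thebibliography}

\end{document}
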